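\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\el}{\mathrm{ell}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\simil}{sim}
\DeclareMathOperator{\cInd}{c-Ind}

\title{A short proof of the character formula for the Rapoport-Zink tower for GSp(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
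\begin{document}
\maketitle

\begin{abstract}
We reprove Mieda's theorem that the $\ell$-adic cohomology of the supersingular Rapoport-Zink tower for GSp(4) realizes the local Jacquet-Langlands correspondence on elliptic elements. A compactness argument on the Siegel threefold disposes of the boundary, and the fixed points are counted by CM types. We need neither integral models with level at $p$ nor perfectoid geometry.
\end{abstract}

\section{Introduction}
Rapoport and Zink \cite{RZ} attached to a $p$-divisible group with additional structures a tower of analytic spaces, on which two $p$-adic groups act. A conjecture of Kottwitz describes the cohomology of this tower through the local Langlands correspondences for the two groups.

We treat the tower attached to a supersingular principally polarized $p$-divisible group of height $4$. The groups are $G=\GSp_4(\Q_p)$ and its non-split inner form $J$. Let $H^i_{\RZ}$ be the compactly supported $\ell$-adic cohomology of the tower. For an irreducible smooth representation $\rho$ of $J$, consider the virtual representation of $G$
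\[
 H_{\RZ}[\rho]=\sum_{i,j\ge0}(-1)^{i+j}\Ext^j_J(H^i_{\RZ},\rho)^{\mathrm{sm}}.
\]
Here $\Ext$ is computed among smooth $J$-modules, and $\mathrm{sm}$ indicates $G$-smooth vectors. We prove the following main theorem of \cite{Mie}, in which $\theta$ stands for the Harish-Chandra character.

\begin{thm}[Corollary \ref{cor:main}]\label{thm:intro}
Let $\phi$ be an $L$-parameter relevant for $J$, with $L$-packets $\Pi^G_\phi$ and $\Pi^J_\phi$ (\cite{GTak}, \cite{GTan}). Suppose that the packets are stable and satisfy the character relation
\begin{equation}\label{eq:relation}
 \sum_{\rho\in\Pi^J_\phi}\theta_\rho(h)=-\sum_{\pi\in\Pi^G_\phi}\theta_\pi(t)
\end{equation}
for all matching regular elliptic elements $t\in G$ and $h\in J$. Then every $f\in\mathcal{H}(G)$ with regular elliptic support satisfies
\[
 \sum_{\rho\in\Pi^J_\phi}\Tr(f;H_{\RZ}[\rho])=-4\sum_{\pi\in\Pi^G_\phi}\Tr(f;\pi).
\]
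If all the $\Ext^j_J(H^i_{\RZ},\rho)^{\mathrm{sm}}$ with $\rho\in\Pi^J_\phi$ are of finite length, then $\sum_\rho\theta_{H_{\RZ}[\rho]}=-4\sum_\pi\theta_\pi$ on the regular elliptic set.
\end{thm}

We know of two earlier proofs. Both use a Lefschetz formula, as did Faltings \cite{Fal} and Strauch \cite{Str} for the Drinfeld and Lubin-Tate towers, and in both the main problem is the boundary. Mieda \cite{Mie} constructs formal models with Drinfeld level structures over parahoric levels, stratifies their boundaries, and studies the action on the strata separately for three types of lattice chains. Hansen, Kaletha and Weinstein \cite{HKW} obtain a far more general theorem from a Lefschetz-Verdier formula for v-stacks and the work of Fargues and Scholze \cite{FS}.

The present proof is shorter for three reasons.
\begin{itemize}
\item The absolute values of the $p$-power torsion points give a continuous map from the good reduction locus of the Siegel threefold to a compact Hausdorff space. An elliptic element moves the image of every non-supersingular point. This is all we need to know about the boundary (Proposition \ref{prop:compact}). It replaces the formal models, the strata and the case analysis.
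\item The points with complex multiplication by a given elliptic $t\in G$ form four $J$-orbits, one for each CM type (Proposition \ref{prop:CM}). This gives the factor $4$ without weak admissibility, Galois cohomology of tori or stable orbital integrals.
\item The Lefschetz formula that we need has a one-page proof (Theorem \ref{thm:LTF}), because the relevant K\"unneth map becomes an isomorphism on the product of the underlying topological spaces.
\end{itemize}

Several ingredients are due to others. From \cite{Mie} we take the idea of encoding the cohomology in a function on $J$ by a \v{C}ech complex, and of computing its orbital integrals on a quotient by a lattice in the centralizer. The remark that elliptic elements move the connected part of the Tate module underlies the boundary strata of \cite{Str} and \cite{Mie}. Shen \cite{Shen}, following Fargues, used uniformization to prove relative compactness of a fundamental domain for unitary groups, and pointed out that $\GSp_4$ should behave similarly. Theorem \ref{thm:LTF} is a variant of \cite[Theorem 3.13]{MieLTF}, which was preceded by \cite{Fuj} and is extended in \cite{AY}. The strategy of repairing the K\"unneth map comes from \cite{MieLTF}. Finally, our formula for a single $\rho$ (Theorem \ref{thm:main}) is a special case of the results of \cite{HKW}, where the four orbits arise from the Hodge-Tate period map.

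No result of \cite{Mie}, \cite{MieLTF}, \cite{HKW} or \cite{FS} is used. We quote only the foundations of Rapoport-Zink spaces (including uniformization, which \cite{Mie} also needs), of their \'etale cohomology and of smooth representations, together with the isogeny classification of CM $p$-divisible groups. Unlike \cite{HKW}, the argument is tied to height $4$, through Lemma \ref{lem:ss}.

The paper is arranged as follows. Section 2 fixes conventions on conjugacy classes. Section 3 recalls the tower and counts fixed points. In Section 4 we construct an open covering and attach to it a function $\eta$ on $J$. Section 5 proves the Lefschetz formula and determines the orbital integrals of $\eta$. The theorem is deduced in Section 6.

\bigbreak
\noindent{\bfseries Notation}

Let $p\ne\ell$ be primes, and identify $\overline{\Q}_\ell$ with $\mathbb{C}$. Cohomology without specified coefficients has coefficients in $\overline{\Q}_\ell$. Put $L=W(\overline{\mathbb{F}}_p)[1/p]$, and let $C$ be the completion of $\overline{L}$. Analytic spaces are separated, paracompact, strictly $C$-analytic Berkovich spaces. We write $|Y|$ for the topological space underlying $Y$. Smooth spaces have no boundary. Tate twists are trivialized. For an automorphism $\psi$ of $Y$, the set of fixed points in $Y(C)$ is $\Fix(\psi;Y)$. There may be many more fixed points in $|Y|$.

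Let $V=\Q_p^4$ with its standard symplectic form, and $K_0=\GSp_4(\Z_p)$. We fix Haar measures on $G$ and $J$, give discrete groups the counting measure, and write $\mathcal{H}(-)$ for locally constant functions of compact support.

\section{Conjugacy classes and measures}
Fix a supersingular principally polarized $p$-divisible group $\X$ of height $4$ over $\overline{\mathbb{F}}_p$. Then $\End(\X)_\Q$ is a central simple $\Q_p$-algebra of degree $4$ with an adjoint involution $a\mapsto\bar a$, and $J$ is its group of similitudes. The group $G$ is obtained in the same way from $\End(V)$.

An element $t$ of either group is regular if and only if its reduced characteristic polynomial has distinct roots. Let $c(t)$ be the pair formed by this polynomial and $\simil(t)=t\bar t$. Regular elements $t\in G$ and $h\in J$ match, that is, become conjugate over $\overline{\Q}_p$, exactly when $c(t)=c(h)$. For regular $t$, the algebra $\Q_p[t]$ is \'etale of dimension $4$ and is its own commutant. So the centralizer of $t$ is the torus
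\begin{equation}\label{eq:centralizer}
 Z(t)=\{a\in\Q_p[t]\mid a\bar a\in\Q_p^\times\}.
\end{equation}
We call $t$ elliptic if it is regular and $Z(t)/p^\Z$ is compact. For $H=G$ or $J$, let $H^{\el}$ be the set of such elements, and put $O_t(F)=\int_{H/p^\Z}F(y^{-1}ty)\,dy$ for $t\in H^{\el}$.

Weyl's integration formula expresses $\int_{H^{\el}}F$ as the integral of $O_t(F)$ over the conjugacy classes $[t]$. The measure is locally $|D(t)|dt$ on $Z(t)$, where $D$ is the Weyl discriminant and $Z(t)/p^\Z$ has volume $1$. The map $c$ is a finite-to-one local homeomorphism from these classes to $\Q_p^\times\times\Q_p^2$. By \eqref{eq:centralizer}, two elements of $G^{\el}\sqcup J^{\el}$ with the same invariant have centralizers that are identified compatibly with $c$, $D$ and $dt$. Hence there is one measure $\mu$ such that, for both groups and every integrable $F$,
\begin{equation}\label{eq:Weyl}
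 \int_{H^{\el}}F(y)\,dy=\int\sum_{[t]\subset H^{\el},\ c(t)=c}O_t(F)\,d\mu(c).
\end{equation}

An \emph{elliptic pair} $(g,K)$ consists of an open subgroup $K\subset K_0$ and an element $g\in G$ normalizing $K$ with $gK\subset G^{\el}$. We put $f_{g,K}=\mathrm{vol}(K)^{-1}\mathbf{1}_{gK}$.

\begin{lem}\label{lem:span}
The functions $f_{g,K}$ span the space of $f\in\mathcal{H}(G)$ supported in $G^{\el}$.
\end{lem}

\begin{proof}
An elliptic element is compact modulo $p^\Z$, so it normalizes arbitrarily small open subgroups. Thus the cosets $gK$ form a basis of the topology of $G^{\el}$. If $t\in gK\cap g'K'$, then $(t,K\cap K')$ is an elliptic pair and $gK\cap g'K'=t(K\cap K')$. The lemma follows by inclusion-exclusion.
\end{proof}

\section{The tower and its fixed points}
\subsection{Review of the tower}
Let $\mathcal{M}$ be the Rapoport-Zink formal scheme of $\X$, and $M_K$ its generic fiber over $C$ with level $K\subset K_0$. The spaces $M_K$ are smooth of dimension $3$, and $H^i_{\RZ}=\varinjlim_KH^i_c(M_K)$.

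The tower is defined over $L$, and $M_K(\overline{L})=K\backslash M_\infty(\overline{L})$. Here $M_\infty(\overline{L})$ is the set of quasi-isogeny classes of triples $(X,\iota,\alpha)$, where $X$ is a $p$-divisible group over the integers of a finite extension of $L$, $\iota$ is a quasi-isogeny from $\X$ to the special fiber of $X$, and $\alpha\colon V\to V_pX$ is an isomorphism. One requires that $\iota$ and $\alpha$ be similitudes for some quasi-polarization of $X$. Each class has a representative with $\alpha(\Z_p^4)=T_pX$, and this one is principally polarized.

We let $G\times J$ act on the left by
\[
 (g,h)(X,\iota,\alpha)=(X,\iota h^{-1},\alpha g^{-1}),
\]
and on cohomology by the inverse of pull-back. So $(g,h)$ fixes the triple if and only if a single self-quasi-isogeny of $X$ induces both $g$ and $h$. In particular each of $G$ and $J$ acts freely, while $(p,p)$ acts trivially.

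The period morphism \cite[Chapter 5]{RZ} is an \'etale map, defined over $L$, from $M_K$ to the Lagrangian Grassmannian of the rational Dieudonn\'e module of $\X$. It is $J$-equivariant and $G$-invariant.

The next lemma will serve both for the fixed points and for the boundary.

\begin{lem}\label{lem:ss}
Let $X$ be a quasi-polarized $p$-divisible group over the integers of a complete algebraically closed extension of $C$, with connected part $X^0$, and let $\alpha\colon V\to V_pX$ be a bijective similitude. If $V^0=\alpha^{-1}(V_pX^0)$ is stable under some $t\in G^{\el}$, then the special fiber of $X$ is supersingular.
\end{lem}

\begin{proof}
The quasi-polarization identifies $(V^0)^\perp$ with the Tate module of $(X/X^0)^\vee$. This group is multiplicative, hence connected. Therefore $(V^0)^\perp\subset V^0$, and $(V^0)^\perp$ is totally isotropic. It is stable under $Z(t)$ by \eqref{eq:centralizer}. An elliptic maximal torus lies in no proper parabolic subgroup, so $(V^0)^\perp=0$ and $X$ is connected. The only symmetric Newton polygon of height $4$ without the slopes $0$ and $1$ is the supersingular one.
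\end{proof}

\subsection{Counting by CM types}
Let $E$ be a finite \'etale $\Q_p$-algebra. A $p$-divisible group $X$ over the integers of a finite extension of $L$ has \emph{CM by $E$} if $E$ acts on it up to isogeny and $V_pX$ is free of rank one over $E$. We use the following classical facts, for which see \cite[\S3.7]{CCO}.

\begin{thm}\label{thm:CM}
If $X$ has CM by $E$, then $\Lie X\otimes\overline{L}$ is the multiplicity-free sum of the characters in a subset $\Phi\subset\Hom(E,\overline{L})$, called the type of $X$. The dual $X^\vee$ has the complementary type. Every subset occurs as a type. Two groups of the same type are $E$-linearly isogenous after a finite extension of the base field.
\end{thm}

Multiplying an isogeny by $E^\times$, we see that for two groups of the same type, \emph{every} $E$-linear isomorphism of rational Tate modules comes from a quasi-isogeny.

For $t\in G^{\el}$, let $\CM(t)$ be the set of $x\in M_\infty(\overline{L})$ fixed by $(t,h_x)$ for some $h_x\in J$. The element $h_x$ is unique, and moving $x$ by $J$ conjugates it.

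\begin{prop}\label{prop:CM}
\begin{enumerate}
\item For $x\in\CM(t)$, the element $h_x$ is elliptic and matches $t$. The stabilizer of $x$ contains the graph of an isomorphism of tori $Z(t)\cong Z(h_x)$.
\item The set $J\backslash\CM(t)$ has four elements.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=\Q_p[t]$. If $x=(X,\iota,\alpha)\in\CM(t)$, then $X$ has CM by $E$. Reduction gives an embedding $E\to\End(\X)_\Q$ which respects the involutions and sends $t$ to $h_x$. Thus $c(h_x)=c(t)$, and i) follows from \eqref{eq:centralizer}.

For ii), note that the involution permutes the four elements of $\Hom(E,\overline{L})$ without fixed points. So exactly four subsets $\Phi$ satisfy
\[
 \Phi\sqcup\overline{\Phi}=\Hom(E,\overline{L}).\tag{$*$}
\]
For $X$ of type $\Phi$, let $X'$ be $X^\vee$ with $a\in E$ acting by $\bar a^\vee$. Then $(*)$ says that $X$ and $X'$ have the same type. This holds for points of $\CM(t)$, since the quasi-polarization is an $E$-linear map $X\to X'$. We claim that taking the type is a bijection from $J\backslash\CM(t)$ to the subsets satisfying $(*)$.

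If two points have the same type, there is a quasi-isogeny between their $p$-divisible groups which carries one $\alpha$ to the other. It respects the quasi-polarizations up to a scalar, as one sees on Tate modules. Hence the two $\iota$'s differ by an element of $J$.

Conversely, take $X$ of a type satisfying $(*)$, and an $E$-linear isomorphism $\alpha\colon V\to V_pX$. The symplectic form of $V$ gives an $E$-linear isomorphism $V_pX\to V_pX'$, which therefore comes from a quasi-polarization of $X$. As $E$ preserves $V_pX^0$, the special fiber is supersingular by Lemma \ref{lem:ss}. All quasi-polarizations of $\X$ are isometric, because hermitian forms over the quaternion division algebra over $\Q_p$ are classified by their rank. So a similitude $\iota$ exists, and $(X,\iota,\alpha)\in\CM(t)$.
\end{proof}

\begin{prop}\label{prop:count}
Let $(g,K)$ be an elliptic pair, $\gamma\in J$ a regular element, and $\psi=(g,\gamma)$.
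\begin{enumerate}
\item At every point of $\Fix(\psi;M_K)$, the map $1-d\psi$ is invertible.
\item If $\gamma$ is not elliptic, then $\Fix(\psi;M_K)$ is empty. If $\gamma$ is elliptic, then
\[
 \#\bigl(p^\Z\backslash\Fix(\psi;M_K)\bigr)=\sum_{[t]\subset G^{\el}}\ \sum_{\substack{x\in J\backslash\CM(t)\\ [h_x]=[\gamma]}}O_t(f_{g,K}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The element $\gamma$ has finitely many fixed points on the Lagrangian Grassmannian. Its eigenvalues on their tangent spaces are values of roots, so they differ from $1$. Since the period morphism is \'etale, we obtain i), and also $\Fix(\psi;M_K)\subset M_K(\overline{L})$.

Let $\Omega$ be the set of $x\in M_\infty(\overline{L})$ fixed by $(t_x,\gamma)$ for a necessarily unique $t_x\in G^{\el}$. Then
\[
 \Fix(\psi;M_K)=K\backslash\{x\in\Omega\mid t_x\in gK\}.
\]
By Proposition \ref{prop:CM} i), $\Omega$ is empty unless $\gamma$ is elliptic. Since $t_{y^{-1}x}=y^{-1}t_xy$ for $y\in G$, an orbit $Gx\subset\Omega$ contributes
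\[
 \#\{y\in G/Kp^\Z\mid y^{-1}t_xy\in gK\}=O_{t_x}(f_{g,K})
\]
fixed points modulo $p^\Z$.

It remains to list these orbits. Consider the $G\times J$-orbits of triples $(t,h,x)$ with $t\in G^{\el}$, $h\in[\gamma]$ and $(t,h)x=x$. Normalizing $h=\gamma$ identifies them with $(G\times Z(\gamma))\backslash\Omega$. Normalizing $t$ within its class identifies them with the pairs formed by $[t]$ and an element $x\in(Z(t)\times J)\backslash\CM(t)$ with $h_x\in[\gamma]$. By Proposition \ref{prop:CM} i), $Z(\gamma)$ acts trivially on $G\backslash\Omega$, and $Z(t)$ acts trivially on $J\backslash\CM(t)$. This gives the formula.
\end{proof}

\section{An open covering adapted to an elliptic element}
In this section and the next, we fix an elliptic pair $(g,K)$. Choose $N\ge1$ and $a\in\Z$ with $g^N\in p^aK$. Then $(g^N,p^a)$ acts trivially on $M_K$.

\subsection{Constructible open subsets}
We call an open subset of an analytic space \emph{constructible} if its complement meets each affinoid domain in a finite union of affinoid domains. The condition is local, and it is preserved by inverse images, finite intersections and locally finite unions. The tube over a closed subset of a formal model is an example.

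In a smooth space, constructible open subsets form a basis of the topology. Indeed, from a relatively compact open neighborhood of a point one can remove finitely many affinoid domains which miss the point and whose interiors cover the boundary.

\begin{thm}[{\cite[Corollary 5.6]{Ber94}, \cite[Theorem 3.3]{Hub}; see also \cite[\S4.1]{Far}}]\label{thm:finite}
Let $U$ be a smooth space which is a constructible open subset of a compact rig-smooth space. Then the groups $H^k_c(U,\Z/\ell^m)$ are finite, and $H^k_c(U,\Z_\ell)$ is finitely generated and equal to their projective limit.
\end{thm}

This applies in particular to a relatively compact constructible open subset of a smooth space. By the projection formula, the complexes $R\Gamma_c(U,\Z/\ell^m)$ are perfect and compatible with reduction of coefficients. So an alternating trace on $H^*_c(U)$ is the limit of the traces on these complexes.

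\subsection{Absolute values of torsion points}
For a small level $K^p$ away from $p$, consider the $p$-adic completion of the moduli scheme of principally polarized abelian surfaces. Let $S_K$ be its generic fiber over $C$, with level $K$ at $p$. This is a \emph{compact} rig-smooth space. The group $G$ acts on the tower of these spaces, and preserves the open loci $S_K^{\mathrm{ss}}$ of supersingular reduction.

The uniformization theorem \cite[Theorems 6.30, 6.36]{RZ} gives a $G$-equivariant system of local isomorphisms
\[
 u\colon M_K\longrightarrow S_K.
\]
They come from a morphism of the formal schemes and respect the $p$-divisible groups with their level structures. The map $u$ identifies $\Gamma_0\backslash M_K$ with an open and closed subspace of $S^{\mathrm{ss}}_K$, and likewise for the reduced special fibers. Here $\Gamma_0$ is a discrete subgroup of $J$, and these subgroups have trivial intersection as $K^p$ shrinks.

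\begin{prop}\label{prop:compact}
There is a finite covering $\mathcal{A}$ of $S_K$ by constructible open subsets, permuted by $g$, such that every $A\in\mathcal{A}$ has the following properties.
\begin{enumerate}
\item The set $u^{-1}(A)$ is $J$-stable, and $g^NA=A$.
\item Either $gA\cap A=\varnothing$, or the closure of $A$ lies in $S_K^{\mathrm{ss}}$.
\end{enumerate}
\end{prop}

\begin{proof}
A point $x$ of the compact space $|S_\infty|=\varprojlim_{K'}|S_{K'}|$ gives a pair $(X,\alpha)$ as in Lemma \ref{lem:ss}, with $\alpha(\Z_p^4)=T_pX$. A vector $v\in p^{-m}\Z_p^4$ then defines a section $\alpha(v)$ of $X[p^m]$. Put
\[
 |v|_x=\max_b|b(\alpha(v))|\in[0,1],
\]
where $b$ runs through the augmentation ideal of $X[p^m]$. This number is less than $1$ if and only if $\alpha(v)$ lies in $X^0$. Hence
\begin{equation}\label{eq:V0}
 V^0(x)=\{v\in V\mid |p^{-n}v|_x<1\text{ for all }n\}.
\end{equation}

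Over each member of a finite affine covering of the moduli scheme, the augmentation ideal has finitely many generators. So, on a finite affinoid covering of some $S_{K'}$, the function $x\mapsto|v|_x$ is the maximum of the absolute values of finitely many analytic functions. It is therefore continuous, and for $r\in p^\Q$ the conditions $|v|_x<r$ and $|v|_x>r$ define constructible open subsets at finite level. The same holds for $x\mapsto|v|_{yx}$ with $y\in G$.

Let $\widetilde{P}$ be the image of the map
\[
 \widetilde{q}\colon|S_\infty|\longrightarrow[0,1]^{G\times V},\qquad x\longmapsto(|v|_{yx})_{(y,v)}.
\]
This map is equivariant when $G$ acts on the target by translating the index $y$. The action on $\widetilde{P}$ is continuous, as each coordinate is invariant under an open subgroup. So $P=K\backslash\widetilde{P}$ is compact Hausdorff, and we get a continuous $g$-equivariant map $q\colon|S_K|\to P$. Since $\widetilde{q}(x)$ depends only on $(X,\alpha)$, the map $q\circ u$ is $J$-invariant, and $p$ acts trivially on $P$. Hence so does $g^N$.

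The open sets $W\subset P$ with $q^{-1}(W)$ constructible form a basis. Indeed, a subset of $\widetilde{P}$ cut out by finitely many strict inequalities as above has finitely many $K$-translates. Their union defines a $K$-stable constructible open subset of some $S_{K'}$. It descends to one of $S_K$, because finite \'etale maps send compact analytic domains to compact analytic domains.

Now suppose that $g$ fixes the image in $P$ of $x\in|S_\infty|$. Then $\widetilde{q}(tx)=\widetilde{q}(x)$ for some $t\in gK\subset G^{\el}$. By \eqref{eq:V0} we have $tV^0(x)=V^0(tx)=V^0(x)$, so $x$ has supersingular reduction by Lemma \ref{lem:ss}. Thus $g$ has no fixed point in the compact $g$-stable set $P'=q(S_K\setminus S_K^{\mathrm{ss}})$.

Consequently each point of $P$ has a neighborhood $W$ in our basis with $gW\cap W=\varnothing$ or $\overline{W}\cap P'=\varnothing$. Choose finitely many of these that cover $P$, add their translates by powers of $g$, and take inverse images under $q$.
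\end{proof}

\subsection{Construction of the covering}
\begin{prop}\label{prop:cover}
There are a set $I$ with an action of $g^\Z\times J$, on which $(g^N,p^a)$ acts trivially, and an equivariant open covering $(U_i)_{i\in I}$ of $M_K$ with the following properties.
\begin{enumerate}
\item The group $J$ has finitely many orbits on $I$, with compact open stabilizers. For each $i$, only finitely many $j$ satisfy $U_i\cap U_j\ne\varnothing$.
\item Each $U_i$ is constructible in $M_K$. Each intersection of finitely many $U_i$ satisfies the hypothesis of Theorem \ref{thm:finite}.
\item If $(g,h)U_i\cap U_i\neq\varnothing$ for some $h\in J$, then $U_i$ is relatively compact in $M_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_n\subset\mathcal{M}^{\mathrm{red}}$ be the locus where $p^n\iota$ and $p^n\iota^{-1}$ are isogenies. It is closed, and proper over $\overline{\mathbb{F}}_p$ \cite[Chapter 2]{RZ}. Its tube $T_n\subset M_K$ is a constructible open subset, stable under the open subgroup $J\cap\Aut(\X)$. The $T_n$ exhaust $M_K$, and they have three further properties.
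\begin{itemize}
\item[(a)] If $hT_n$ meets $T_n$, then $p^{2n}h^{\pm1}\in\End(\X)$. So these $h$ lie in a compact subset of $J$.
\item[(b)] A translate of $T_n$ by an element of $g^\Z\times J$ lies in some $T_{n'}$. Indeed, such an element composes $\iota$ with quasi-isogenies which, together with their inverses, have bounded denominators.
\item[(c)] We have $JT_n=M_K$ for large $n$. Indeed, by uniformization $\mathcal{M}^{\mathrm{red}}$ has finitely many irreducible components modulo $\Gamma_0$, and each lies in some $B_n$.
\end{itemize}
Fix $n$ as in (c). Let $I$ be the set of pairs $i=(T,A)$, where the subset $T\subset M_K$ is a $g^\Z\times J$-translate of $T_n$ and $A\in\mathcal{A}$. Put $U_i=T\cap u^{-1}(A)$. These are constructible and form an equivariant covering.

There are finitely many $J$-orbits, since $(g^N,p^a)$ acts trivially. Each $T$ has an open stabilizer. By (a) and (b), for two translates $T,T'$ the set of $h$ with $hT\cap T'\neq\varnothing$ is relatively compact. This proves i).

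For ii), take finitely many indices $(T,A)$, and a $T_{n'}$ containing all these $T$. By (a), we may shrink $K^p$, pulling back the sets $A$, until $u$ is an open immersion on $T_{n'}$. The intersection of the $U_i$ is then isomorphic to the intersection of the sets $u(T)\cap A$. Now $u(hT_n)$ is the tube over the image of $hB_n$, which is closed by properness. Hence $u(g^bhT_n)=g^bu(hT_n)$ is constructible in $S_K$, and ii) follows.

For iii), write $i=(T,A)$. Since $u^{-1}(A)$ is $J$-stable, the hypothesis implies $gA\cap A\ne\varnothing$. So $\overline{A}$ is a compact subset of $S_K^{\mathrm{ss}}$, and $u^{-1}(A)\subset\Gamma_0Q$ for a compact $Q\subset M_K$. By (a) and (b), only finitely many $\Gamma_0$-translates of $Q$ meet $T$. They cover $U_i$.
\end{proof}

\subsection{The function $\eta$}
Let $\Sigma$ be the set of simplices of the covering, that is, of finite non-empty $\sigma\subset I$ with $U_\sigma=\bigcap_{i\in\sigma}U_i\ne\varnothing$. By Proposition \ref{prop:cover} i), the stabilizers $J_\sigma$ are compact open, and $J\backslash\Sigma$ has a finite set of representatives $\Sigma_0$. Put
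\[
 \tau^k_\sigma=H^k_c(U_\sigma)\otimes\det(\mathbb{C}^\sigma).
\]
This space is finite-dimensional. It is a smooth $J_\sigma$-module, because $J$ acts continuously on $M_K$ (\cite[\S7]{Ber94}, \cite[\S4.4]{Far}). For $\psi\in\{g\}\times J$, put
\[
 e(\psi,\sigma)=\sum_k(-1)^{k+\#\sigma-1}\Tr(\psi^*;\tau_\sigma^k)
\]
if $\psi\sigma=\sigma$, and $e(\psi,\sigma)=0$ otherwise. Define $\eta\in\mathcal{H}(J)$ by
\[
 \eta(h)=\sum_{\sigma\in\Sigma_0}\mathrm{vol}(J_\sigma)^{-1}e\bigl((g,h),\sigma\bigr).
\]

\begin{prop}\label{prop:eta}
For an irreducible smooth representation $\rho$ of $J$, we have $\Tr(f_{g,K};H_{\RZ}[\rho])=\Tr(\eta;\rho)$.
\end{prop}

\begin{proof}
Finitely generated smooth $J$-modules are noetherian \cite[Remarque 3.12]{Bern}, and smooth $J$-modules have bounded projective dimension (cf.\ \cite[\S II.3]{SS}). As $\rho$ is admissible,
\[
 \chi(E)=\sum_j(-1)^j\Tr\bigl(g;\Ext^j_J(E,\rho)\bigr)
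\]
is therefore defined and additive on finitely generated smooth $J$-modules $E$ with a commuting action of $g$.

Consider the equivariant \v{C}ech spectral sequence \cite[\S4.2]{Far}
\[
 E_1^{-s,k}=\bigoplus_{\#\sigma=s+1}\tau^k_\sigma\Longrightarrow H_c^{k-s}(M_K).
\]
Its first page is a finite sum of the finitely generated projective modules $\cInd_{J_\sigma}^J\tau_\sigma^k$ with $\sigma\in\Sigma_0$. So $H^i_c(M_K)$ is finitely generated. Decomposing $H^i_{\RZ}$ into $K$-isotypic parts gives $\Ext^j_J(H^i_{\RZ},\rho)^K=\Ext^j_J(H^i_c(M_K),\rho)$. Since $K$ can be arbitrarily small, the terms of $H_{\RZ}[\rho]$ are admissible. Moreover
\[
 \Tr(f_{g,K};H_{\RZ}[\rho])=\sum_i(-1)^i\chi\bigl(H^i_c(M_K)\bigr)=\sum_{s,k}(-1)^{s+k}\Tr\bigl(g;\Hom_J(E_1^{-s,k},\rho)\bigr).
\]

The element $g$ permutes the summands $\Hom_{J_\sigma}(\tau^k_\sigma,\rho)$ of the last space. It preserves the summand of $\sigma$ when $\{h\mid(g,h)\sigma=\sigma\}$ is non-empty. This set is then a coset of $J_\sigma$, and $g$ acts by $\beta\mapsto\rho(h)\circ\beta\circ(g,h)^*$ for any $h$ in it. Averaging this expression over the coset gives an operator on $\Hom_{\mathbb{C}}(\tau^k_\sigma,\rho)$ whose image lies in the summand, and which has the same trace. That trace equals the trace of
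\[
 \mathrm{vol}(J_\sigma)^{-1}\int_{(g,h)\sigma=\sigma}\Tr\bigl((g,h)^*;\tau_\sigma^k\bigr)\rho(h)\,dh.
\]
The alternating sum over $\sigma$ and $k$ is $\Tr(\eta;\rho)$.
\end{proof}

\section{Lefschetz formula and orbital integrals}
\subsection{A Lefschetz formula}
We use the trace map, Poincar\'e duality, base change and the K\"unneth formula for compact supports, as established in \cite[\S\S7.2, 7.3, 7.7]{Ber93}.

\begin{thm}\label{thm:LTF}
Let $\psi$ be an automorphism of a smooth space $Y$ of pure dimension $n$, and $U$ a relatively compact constructible open subset with $\psi U=U$. Suppose that every fixed point of $\psi$ in $|Y|$ lies in $U$, and that $1-d\psi$ is invertible at each point of $\Fix(\psi;Y)$. Then
\[
 \sum_k(-1)^k\Tr\bigl(\psi^*;H^k_c(U)\bigr)=\#\Fix(\psi;Y).
\]
\end{thm}

\begin{proof}
It is enough to compute the trace on the perfect complex $R=R\Gamma_c(U,\Lambda)$, where $\Lambda=\Z/\ell^m$. Tensor products below are derived. Let $j\colon U\to Y$ be the inclusion, and put $F=j_!\Lambda$ and $F'=Rj_*\Lambda[2n]$. On $Y\times Y$ we have the adjunction map
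\[
 \kappa\colon F'\boxtimes F\longrightarrow\mathcal{K}:=R(j\times1)_*(\Lambda[2n]\boxtimes F),
\]
which is the identity over $U\times Y$. Let $\nu$ be the projection from the \'etale site of $Y\times Y$ to the topological product $|Y|\times|Y|$.

\smallskip
\emph{Step 1: $R\nu_*\kappa$ is an isomorphism.} For constructible open subsets $W,W'\subset Y$, consider the external product followed by $\kappa$:
\begin{equation}\label{eq:box}
 R\Gamma(W,F')\otimes R\Gamma(W',F)\to R\Gamma(W\times W',F'\boxtimes F)\to R\Gamma(W\times W',\mathcal{K}).
\end{equation}
By duality and base change for the projection $(W\cap U)\times W'\to W'$, the last term is $R\Hom(R\Gamma_c(W\cap U,\Lambda),R\Gamma(W',F))$. The complex $R\Gamma_c(W\cap U,\Lambda)$ is perfect, with dual $R\Gamma(W,F')$. So the composite \eqref{eq:box} is an isomorphism.

Now let $W$ and $W'$ shrink to two points. The first arrow becomes an isomorphism in the limit, because the limit can also be taken over affinoid neighborhoods, which are compact and so satisfy the K\"unneth formula. Hence the second arrow becomes an isomorphism too. Its limit is the stalk of $R\nu_*\kappa$.

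\smallskip
\emph{Step 2: localization of the trace.} Take $W=W'=Y$. By Step 1, all three terms of \eqref{eq:box} are identified with $R^\vee\otimes R=R\Hom(R,R)$. A class $\xi\in H^0(Y\times Y,\mathcal{K})$ corresponds to the endomorphism $\omega\mapsto\mathrm{pr}_{2!}(\mathrm{pr}_1^*\omega\cup\xi)$. Since the duality pairing is given by cup product, the trace $R^\vee\otimes R\to\Lambda$ corresponds to
\[
 H^0(Y\times Y,F'\boxtimes F)\xrightarrow{\ \Delta^*\ }H^0(Y,F'\otimes F)=H^{2n}_c(U,\Lambda)\xrightarrow{\ \int\ }\Lambda,
\]
where $\Delta$ is the diagonal.

Let $\mathcal{G}\subset U\times U$ be the image of the section $(\psi,1)$ of $\mathrm{pr}_2$. It is closed in $U\times Y$, being the graph of $\psi^{-1}\colon U\to Y$. Its cycle class
\[
 \xi\in H^{2n}_{\mathcal{G}}(U\times U,\Lambda)=H^{2n}_{\mathcal{G}}(U\times Y,\Lambda\boxtimes F)
\]
corresponds to $\psi^*$. Let $\mathcal{G}'\supset\mathcal{G}$ be the inverse image in $Y\times Y$ of the closed set $\{(\psi y,y)\mid y\in|Y|\}\subset|Y|\times|Y|$. By Step 1, $\kappa$ is an isomorphism on cohomology with supports in $\mathcal{G}'$. So the image of $\xi$ in $H^0_{\mathcal{G}'}(Y\times Y,\mathcal{K})$ lifts to a class $\xi'\in H^0_{\mathcal{G}'}(Y\times Y,F'\boxtimes F)$, and $\Tr(\psi^*;R)=\int\Delta^*\xi'$.

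The class $\Delta^*\xi'$ has support in $\Xi=\Delta^{-1}(\mathcal{G}')$, the fixed set of $\psi$ in $|Y|$. By hypothesis, $\Xi$ is a compact subset of $U$. By excision, we may thus compute $\Delta^*\xi'$ after restriction to $U\times U$, where $\kappa$ is the identity. Hence $\Delta^*\xi'=\Delta^*\xi$ in $H^{2n}_\Xi(U,\Lambda)$.

\smallskip
\emph{Step 3: the local terms.} The class $\Delta^*\xi$ has support in the closed analytic subspace $\Delta^{-1}(\mathcal{G})\subset\Xi$. All $C$-points of this subspace are isolated, so it is the finite set $\Fix(\psi;Y)$. Choose local coordinates $z$ centered at a fixed point. Near that point, $\xi$ is the pull-back of the class of $0\in\mathbb{A}^n$ under $(y,y')\mapsto z(y)-z(\psi y')$, since this map gives relative coordinates for $\mathrm{pr}_2$ that vanish on $\mathcal{G}$. Its restriction to the diagonal is a local isomorphism, as $1-d\psi$ is invertible. So each fixed point contributes $1$ to $\int\Delta^*\xi$.
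\end{proof}

\subsection{Orbital integrals of $\eta$}
\begin{prop}\label{prop:orbital}
Let $\gamma\in J$ be regular, and let $\Gamma$ be a discrete, torsion-free, cocompact subgroup of the torus $Z(\gamma)$. With $\psi=(g,\gamma)$, we have
\[
 \int_{\Gamma\backslash J}\eta(h^{-1}\gamma h)\,dh=\#\bigl(\Gamma\backslash\Fix(\psi;M_K)\bigr).
\]
\end{prop}

\begin{proof}
The group $\Gamma$ acts freely on $\Sigma$, since the stabilizers in $J$ are compact. As $e((g,h^{-1}\gamma h),\sigma)=e(\psi,h\sigma)$, the integral equals
\begin{equation}\label{eq:sum}
 \sum_{\sigma\in\Gamma\backslash\Sigma}e(\psi,\sigma).
\end{equation}
We will see below that this sum is finite.

An element of $g^\Z\times J$ which fixes a point $x\in|M_K|$ also fixes the simplex $\{i\mid x\in U_i\}$. So if $\psi$ fixes no simplex, both sides vanish. Assume from now on that it fixes one. We claim:
\begin{equation}\label{eq:delta}
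 \text{if $\delta\in\Gamma$ and $\delta\psi$ fixes a simplex or a point of $|M_K|$, then $\delta=1$.}
\end{equation}
Indeed, $\psi^N$ and $(\delta\psi)^N$ act on $\Sigma$ as the elements $p^{-a}\gamma^N$ and $\delta^Np^{-a}\gamma^N$ of $Z(\gamma)$. Both fix a simplex, so both lie in the maximal compact subgroup of $Z(\gamma)$. Then so does $\delta^N$, which forces $\delta=1$.

Put $I_\psi=\{i\mid\psi U_i\cap U_i\ne\varnothing\}$. This set is stable under $\psi$ and $\Gamma$, and it contains every simplex fixed by $\psi$. It is finite modulo $\Gamma$. To see this, fix $i\in I$. By Proposition \ref{prop:cover} i), the condition $hi\in I_\psi$ confines $h^{-1}\gamma h$ to a compact set. The orbit map $Z(\gamma)\backslash J\to J$ is proper, as the conjugacy class of $\gamma$ is closed. So $h$ lies in a compact subset of $\Gamma\backslash J$, and the stabilizer of $i$ is open.

By Proposition \ref{prop:cover} i), $\Gamma$ acts freely and properly discontinuously on $M_K$. Put
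\[
 Y=\Gamma\backslash M_K,\qquad U=\Gamma\backslash\bigcup_{i\in I_\psi}U_i.
\]
Then $U$ is a $\psi$-stable constructible open subset of the smooth space $Y$. It is relatively compact by Proposition \ref{prop:cover} iii). By \eqref{eq:delta}, every lift to $|M_K|$ of a fixed point of $\psi$ in $|Y|$ is itself fixed. Hence all fixed points lie in $U$, and $\Fix(\psi;Y)=\Gamma\backslash\Fix(\psi;M_K)$. By Proposition \ref{prop:count} i) and Theorem \ref{thm:LTF}, the cardinality of this set is the alternating trace of $\psi^*$ on $H^*_c(U)$.

On the other hand, the \v{C}ech resolution of $\Z/\ell^m$ for $(U_i)_{i\in I_\psi}$ is $\Gamma$-equivariant, so it descends to $U$. Passing to the limit over $m$ by Theorem \ref{thm:finite}, we obtain a spectral sequence
\[
 \bigoplus_{\substack{\sigma\in\Gamma\backslash\Sigma\\ \sigma\subset I_\psi,\ \#\sigma=s+1}}\tau_\sigma^k\Longrightarrow H_c^{k-s}(U).
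\]
By \eqref{eq:delta}, $\psi$ preserves an orbit $\Gamma\sigma$ only if $\psi\sigma=\sigma$. So the alternating trace is also equal to \eqref{eq:sum}.
\end{proof}

\section{Proof of the character formula}
Let $\rho$ be an irreducible smooth representation of $J$. By Harish-Chandra \cite{HC}, its trace is represented by a locally integrable function $\theta_\rho$, which is locally constant on the regular set. For $t\in G^{\el}$, put
\[
 \Theta_\rho(t)=\sum_{x\in J\backslash\CM(t)}\theta_\rho(h_x).
\]
This is a class function. It is locally constant: by Proposition \ref{prop:CM} i), as $t$ moves through the regular elements of a torus, $\CM(t)$ does not change and $h_x$ varies continuously.

\begin{thm}\label{thm:main}
For every $f\in\mathcal{H}(G)$ supported in $G^{\el}$, we have
\[
 \Tr(f;H_{\RZ}[\rho])=\int_{G^{\el}}f(t)\Theta_\rho(t)\,dt.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:span}, we may take $f=f_{g,K}$. Then the left hand side is $\int_J\eta\,\theta_\rho$ by Proposition \ref{prop:eta}. Every torus $Z(\gamma)$ contains a subgroup $\Gamma$ as in Proposition \ref{prop:orbital}, and for elliptic $\gamma$ we can take $\Gamma=p^\Z$. So Propositions \ref{prop:orbital} and \ref{prop:count} show that the regular non-elliptic orbital integrals of $\eta$ vanish, and they compute $O_\gamma(\eta)$ for elliptic $\gamma$. By Weyl's formula only $J^{\el}$ contributes, and \eqref{eq:Weyl} gives
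\begin{align*}
 \int_J\eta\,\theta_\rho
 &=\int\sum_{[\gamma],\ c(\gamma)=c}\theta_\rho(\gamma)\,O_\gamma(\eta)\,d\mu(c)\\
 &=\int\sum_{[t],\ c(t)=c}\ \sum_{x\in J\backslash\CM(t)}\theta_\rho(h_x)\,O_t(f)\,d\mu(c)
 =\int_{G^{\el}}f\,\Theta_\rho.
\end{align*}
In the second equality we used $c(h_x)=c(t)$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem \ref{thm:intro} holds. Of the assumptions on the packets, only \eqref{eq:relation} is needed.
\end{cor}

\begin{proof}
By Proposition \ref{prop:CM}, the sum defining $\Theta_\rho(t)$ has four terms, and each $h_x$ matches $t$. So \eqref{eq:relation} gives
\[
 \sum_{\rho\in\Pi^J_\phi}\Theta_\rho(t)=-4\sum_{\pi\in\Pi^G_\phi}\theta_\pi(t)\qquad(t\in G^{\el}).
\]
Integrating against $f$ and applying Theorem \ref{thm:main}, we obtain the first assertion. Under the finite length hypothesis, $\theta_{H_{\RZ}[\rho]}$ and $\Theta_\rho$ are locally constant functions on $G^{\el}$ which define the same distribution. They are therefore equal, and the second assertion follows.
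\end{proof}

\end{document}
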